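# Lattice translations and a short proof of the error estimate for Bloch Gaussian beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Liu and Pryporov states that first-order Bloch-band Gaussian beam superpositions approximate the solution of the semiclassical periodic Schrödinger equation to order $\varepsilon^{1/2}$ in $L^2$, through caustics. We give a short, self-contained proof in every dimension. Each beam is an approximate eigenvector of the position operators and of the lattice translations, and the binomial theorem then shows that different beams are almost orthogonal. The proof needs less regularity than the original and extends to Coulomb singularities.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$, and let $E_n(k)$, $z_n(k,y)$ be the eigenvalues and normalised eigenfunctions of
$$H(k)=\tfrac12(-i\nabla_y+k)^2+V(y)\qquad\text{on }L^2(\mathbb T^d).$$
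Put $\mathcal P=i\varepsilon\partial_t+\frac{\varepsilon^2}{2}\Delta-V(x/\varepsilon)-V_e(x)$ and consider
$$\mathcal P\Psi=0,\qquad \Psi(0,x)=\sum_{n=1}^N a_n(x)\,z_n(\nabla S_0(x),x/\varepsilon)\,e^{iS_0(x)/\varepsilon}.\tag{1}$$

### Previous results

Dimassi, Guillot and Ralston [DGR] constructed Gaussian beams in a Bloch band. The main theorem of Liu and Pryporov [LP, Theorem 1.1] bounds the $L^2$ error of their superposition by $C\varepsilon^{1/2}$. It assumes $V\in C^2$, $V_e\in C_b^{d+4}$, $S_0\in C_b^3$ and simple bands. I know of no other proof of that theorem.

The proof in [LP] follows Liu, Runborg and Tanushev [LRT13]. It splits pairs of rays into caustic and non-caustic pairs, quotes a lower bound for the gradient of a complex phase, and applies non-stationary phase. The later papers [LRT16, LRY], which have no periodic potential, rest on the same method.

Three related results do not give the theorem.

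- Carles and Sparber [CS] obtain the error $O(\varepsilon^{1/2})$ for a single Bloch wave packet. Summing such estimates by the triangle inequality loses a factor $\varepsilon^{-d/4}$.
- Zheng [Z] obtains the rate $O(\varepsilon)$ without a periodic potential.
- Delgadillo, Lu and Yang [DLY] obtain $O(\varepsilon)$ for smooth potentials and a different approximation, by frozen Gaussians integrated over all of phase space.

### What is new

We prove the theorem of [LP] for the same approximation and with the same rate. The main new step is Lemma 2, whose proof uses no oscillatory-integral estimate.

| Step in [LP] | Replacement here |
|---|---|
| Partition of unity, caustic splitting, quoted phase estimate, non-stationary phase (§5) | Norms of single beams and the binomial theorem |
| Estimate in $L^2_{x,y}$, followed by restriction to $y=x/\varepsilon$ (§2) | Not needed |
| Derivative estimates for the corrector (Lemmas 3.2–3.4) | Analyticity of the reduced resolvent |
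| Two lemmas on the initial error (§4) | One convolution inequality |
| Proof for $d=1$, extension sketched (§6) | All dimensions at once |

Removing the second step also closes a gap. Lemma 2.2 of [LP], which asserts $\|f(x,x/\varepsilon)\|_{L^2_x}\le C\|f\|_{L^2_{x,y}}$, is applied there to an $\varepsilon$-dependent $f$. No such uniform inequality holds: take $f=\phi(x)\theta(y-x/\varepsilon)$ with $\theta$ smooth and periodic, $\theta(0)=1$ and $\|\theta\|_{L^2}$ small.

Our proof needs only $V\in L^\infty$ and $V_e\in C_b^{\max(3,d+1)}$. Section 5 extends it to Coulomb singularities, which answers the question in [LP, Remark 1.1].

Several ingredients are borrowed. The ansatz and the two-scale calculation come from [DGR, LP], and the Riccati argument is classical [R]. Treating the initial superposition as a mollification goes back to Tanushev [T]. Combining pairwise overlaps with the separation of trajectories in phase space is the idea of [LRT13]. We prove what we use of these.

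## 2. The beams and the theorem

Fix $T>0$ and let $0<\varepsilon\le1$. The positive constants $c,C$ depend on $T$ and the data, but not on $\varepsilon$ or on the variables $t,s,x,y$ below. The norm $\|\cdot\|$ is that of $L^2(\mathbb R^d)$. Inner products are linear in the first argument.

**Hypotheses.**

- $V\in L^\infty(\mathbb T^d)$, $V_e\in C_b^{\max(3,d+1)}(\mathbb R^d)$ and $S_0\in C_b^3(\mathbb R^d)$ are real.
- Each $a_n\in H^1(\mathbb R^d)$ vanishes outside a compact set $K$.
- For $n\le N$, the eigenvalue $E_n(k)$ is simple for all $k\in\mathbb R^d$. As in [LP], $z_n(k)$ is chosen real-analytic in $k$.

These follow from the assumptions of [LP]. In particular, their amplitude $g(x,y)$ is smooth and compactly supported in $x$, so $a_n(x)=\langle g(x,\cdot),z_n(\nabla S_0(x))\rangle$ lies in $H^1$.

We now fix a band and drop the index $n$, except on $a_n$.

### Standard facts about the band

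The function $E$ is $\mathbb Z^d$-periodic, because $H(k+\ell)=e^{-i\ell\cdot y}H(k)e^{i\ell\cdot y}$ for $\ell\in\mathbb Z^d$. Let $\Pi(k)$ be the spectral projection onto $z(k)$ and $R(k)$ the reduced resolvent, so that
$$(H-E)z=0,\qquad (H-E)R=1-\Pi.\tag{2}$$
Put $r=d+1$, so that $W^{2,r}(\mathbb T^d)\subset C^1(\mathbb T^d)$. Analytic perturbation theory [K, Chapter VII] gives the following.

**(B)** *$E,z,\Pi,R$ extend holomorphically to a complex neighbourhood $\Omega$ of $\mathbb R^d$, where (2) still holds. Here $z$ takes values in $W^{2,r}$, and $\Pi,R$ take values in the bounded operators $L^r\to W^{2,r}$.*

Indeed, $H(k)-\zeta:W^{2,r}\to L^r$ is a compact perturbation of the isomorphism $1-\frac12\Delta$. It is therefore invertible when $k$ is real and $\zeta$ is not an eigenvalue, and its inverse is holomorphic near such points. Integrating over a small circle around the eigenvalue gives
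$$\Pi(k)=\frac1{2\pi i}\oint(\zeta-H(k))^{-1}d\zeta,\qquad R(k)=\frac1{2\pi i}\oint\frac{(H(k)-\zeta)^{-1}}{\zeta-E(k)}\,d\zeta .$$
Locally, $z(k)$ is an analytic scalar multiple of $\Pi(k)\phi$ for a fixed smooth $\phi$, and $E=\langle Hz,\phi\rangle/\langle z,\phi\rangle$. This proves (B).

### The construction of [LP]

For $s\in K$ and $0\le t\le T$, solve
$$\begin{aligned}
\dot q&=\nabla E(p),& q(0)&=s,\\
\dot p&=-\nabla V_e(q),& p(0)&=\nabla S_0(s),\\
\dot S&=p\cdot\nabla E(p)-E(p)-V_e(q),& S(0)&=S_0(s),\\
\dot M&=-M\,\nabla^2E(p)\,M-\nabla^2V_e(q),\quad& M(0)&=\nabla^2S_0(s)+iI.
\end{aligned}\tag{3}$$
The vector field for $(q,p)$ is globally Lipschitz. To find $M$, solve the linear system $\dot Q=\nabla^2E(p)P$, $\dot P=-\nabla^2V_e(q)Q$ with $Q(0)=I$, $P(0)=M(0)$. It preserves the identities $Q^{\top}P-P^{\top}Q=0$ and $Q^*P-P^*Q=2iI$. Hence $Q$ is invertible, $M=PQ^{-1}$ is a symmetric solution, and by compactness
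$$\operatorname{Im}M=(QQ^*)^{-1}\ge cI.\tag{4}$$

From now on, write
$$v=x-q,\qquad \Phi=S+p\cdot v+\tfrac12v\cdot Mv,\qquad k=\nabla_x\Phi=p+Mv,$$
$$L=\partial_t+(-i\nabla_y+k)\cdot\nabla_x+\tfrac12\operatorname{tr}M.$$
The leading amplitude and the corrector are
$$A_0=a(t,s)\,z(k,y),\qquad A_1=iR(k)LA_0 .$$
Here $a(0,s)=a_n(s)$, and $a$ is determined by the transport equation
$$\Pi(k)LA_0=0\quad\text{at }x=q.\tag{5}$$
Written out, with $z$ and $\nabla_kz$ evaluated at $p$, this is the linear equation of [LP, §6]:
$$\dot a=a\,\Big\langle\big(\nabla V_e(q)+M\nabla E(p)\big)\cdot\nabla_kz-(-i\nabla_y+p)\cdot M\nabla_kz-\tfrac12(\operatorname{tr}M)z,\ z\Big\rangle .$$

For an amplitude $B(t,s,x,y)$, define the superposition
$$\mathcal I[B](t,x)=(2\pi\varepsilon)^{-d/2}\int_K B(t,s,x,x/\varepsilon)\,e^{i\Phi(t,s,x)/\varepsilon}\,ds.$$
Put $\gamma(s)=1+|a_n(s)|$, so that $\gamma\in L^2(K)$.

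Since $k$ is complex, $A_0$ and $A_1$ are guaranteed to be defined only near the ray. Fix any $\eta>0$ so small that $k$ stays in a compact subset of $\Omega$ on the *tube* $|v|\le\eta$. Let $A$ be any measurable amplitude such that
$$A=A_0+\varepsilon A_1\ \text{ on the tube},\qquad |A|\le C\gamma(s)e^{C|v|}\ \text{ off the tube}.\tag{6}$$
This allows a sharp or smooth cutoff. It also allows the formula of [LP] with no cutoff whenever that formula is globally defined and bounded, as the estimates in [LP] presuppose.

**Theorem 1.** *Let $\Psi$ solve (1), and let $\Psi^\varepsilon$ be the sum of the superpositions $\mathcal I[A]$ over the $N$ bands. Then*
$$\sup_{0\le t\le T}\|\Psi(t)-\Psi^\varepsilon(t)\|\le C\varepsilon^{1/2}.$$
*The same holds if $A_1$ in (6) is replaced by any amplitude whose $C^{d+1}$ norm in $x$ on the tube is at most $C\gamma(s)$.*

Thus the corrector may be omitted, or changed by a multiple of $z$ as [LP] allow.

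## 3. Almost orthogonality

Say that a measurable amplitude $B$, periodic in $y$ and $C^{d+1}$ in $x$, has **order $m$** if
$$|\partial_x^\alpha B|\le C\gamma(s)\,|x-q|^{\max(m-|\alpha|,\,0)}\qquad\text{for }|\alpha|\le d+1.$$

**Lemma 2.** *If $B$ has order $m\in\{0,1,2,\dots\}$, then $\|\mathcal I[B](t)\|\le C\varepsilon^{m/2}$ for $0\le t\le T$.*

*Proof.* Fix $t$ and put $h=\sqrt\varepsilon$. The integrand of $\mathcal I[B]$ equals $h^{m+d/2}\gamma(s)f_s(x)$, where
$$f_s(x)=h^{-d/2}\,G_s\Big(\frac{x-q}{h},\frac x\varepsilon\Big)e^{i(S+p\cdot(x-q))/\varepsilon},\qquad G_s(u,y)=\frac{B(t,s,q+hu,y)}{h^m\gamma(s)}\,e^{iu\cdot Mu/2}.$$
By (4) and the definition of order,
$$|\partial_u^\alpha G_s(u,y)|\le Ce^{-c|u|^2}\qquad(|\alpha|\le d+1).\tag{7}$$

*Each $f_s$ is an approximate eigenvector.* Consider the following $2d$ normal operators $\Lambda$, each paired with a number $\lambda_s$. Here $1\le j\le d$.

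- $\Lambda f=x_jf$ and $\lambda_s=q_j$. Applying $\Lambda-\lambda_s$ to $f_s$ multiplies $G_s$ by $hu_j$.
- $\Lambda f=f(\cdot+2\pi\varepsilon e_j)$ and $\lambda_s=e^{2\pi ip_j}$. This translation leaves $y=x/\varepsilon\in\mathbb T^d$ unchanged. So applying $\Lambda-\lambda_s$ to $f_s$ replaces $G_s$ by
$$\lambda_s\big(G_s(u+2\pi he_j,y)-G_s(u,y)\big)=\lambda_s\int_0^{2\pi h}\partial_{u_j}G_s(u+\tau e_j,y)\,d\tau .$$

Iterating and using (7), we get in both cases
$$\|(\Lambda-\lambda_s)^lf_s\|\le Ch^l\qquad(0\le l\le d+1).\tag{8}$$

*Different eigenvalues give small overlaps.* Expand
$$(\lambda_{s'}-\lambda_s)^{d+1}=\big((\lambda_{s'}-\Lambda)+(\Lambda-\lambda_s)\big)^{d+1}$$
by the binomial theorem, apply it to $f_s$, and pair with $f_{s'}$. Since $\|D^*f\|=\|Df\|$ for every polynomial $D$ in $\Lambda$, Cauchy–Schwarz and (8) give
$$|\lambda_s-\lambda_{s'}|^{d+1}|\langle f_s,f_{s'}\rangle|\le\sum_{l=0}^{d+1}\binom{d+1}{l}\|(\Lambda-\lambda_s)^lf_s\|\,\|(\Lambda-\lambda_{s'})^{d+1-l}f_{s'}\|\le Ch^{d+1}.\tag{9}$$

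*Different rays have different eigenvalues.* Let $(q',p')$ be the trajectory starting from $s'$. Since $E$ is periodic, $(q',p'+\ell)$ also solves Hamilton's equations for every $\ell\in\mathbb Z^d$. Gronwall's inequality, run backwards from time $t$ to time $0$, gives
$$|s-s'|\le C\big(|q-q'|+|p-p'-\ell|\big).$$
Minimise over $\ell$ and use $|e^{2\pi i\theta}-1|\ge4\operatorname{dist}(\theta,\mathbb Z)$. It follows that $|s-s'|\le C|\lambda_s-\lambda_{s'}|$ for at least one of the $2d$ operators.

Use that operator in (9). Together with $\|f_s\|\le C$, this yields
$$|\langle f_s,f_{s'}\rangle|\le C\big(1+|s-s'|/h\big)^{-d-1}.$$
The right side has integral at most $Ch^d$ in either variable. Since $2\gamma(s)\gamma(s')\le\gamma(s)^2+\gamma(s')^2$, we conclude that
$$\|\mathcal I[B]\|^2\le h^{2m-d}\int_K\!\int_K\gamma(s)\gamma(s')\,|\langle f_s,f_{s'}\rangle|\,ds\,ds'\le Ch^{2m}\|\gamma\|_{L^2(K)}^2.\qquad\blacksquare$$

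## 4. Proof of Theorem 1

By linearity we may treat a single band. Choose a smooth $\chi(v)$, compactly supported in $|v|<\eta$ and equal to $1$ for $|v|\le\eta/2$. Set
$$U_0=\chi A_0,\qquad U_1=iR(k)LU_0,\qquad U=U_0+\varepsilon U_1,$$
all extended by zero off the tube.

The functions $q,p,M$ and $a/\gamma$ are bounded in $C^2([0,T])$, uniformly in $s$. So by (B), $U_0$, $U_1$ and $\Pi(k)LU_0$ are $C^1$ in $t$ and smooth in $x$, with values in $W^{2,r}\subset C^1(\mathbb T^d)$. Each of these derivatives is $O(\gamma(s))$.

In particular, $\mathcal I[U]\in C^1([0,T];H^2(\mathbb R^d))$, and the chain rule applies at $y=x/\varepsilon$. To see this, expand $U$ in a Fourier series in $x$ on a large cube; the coefficients decay rapidly in $W^{2,r}$.

**Step 1: the residual.** On the tube put $F=\partial_t\Phi+E(k)+V_e(x)$. By (3),
$$-\partial_t\Phi=E(p)+V_e(q)+\big(M\nabla E(p)+\nabla V_e(q)\big)\cdot v+\tfrac12v\cdot\big(M\nabla^2E(p)M+\nabla^2V_e(q)\big)v.$$
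This is the second-order Taylor polynomial of $E(p+Mv)+V_e(q+v)$ at $v=0$. Hence $F$ is the Taylor remainder, and $FU$ has order $3$.

On a beam, $-i\varepsilon\nabla$ acts on the amplitude as $-i\varepsilon\nabla_x+(-i\nabla_y+k)$. Therefore
$$\mathcal P\,\mathcal I[U]=\mathcal I\Big[-\big(F+H(k)-E(k)\big)U+i\varepsilon LU+\tfrac{\varepsilon^2}2\Delta_xU\Big].$$
By (2), $(H-E)U=i\varepsilon(1-\Pi)LU_0$. Thus
$$\mathcal P\,\mathcal I[U]=-\mathcal I[FU]+i\varepsilon\,\mathcal I[\Pi(k)LU_0]+\varepsilon^2\,\mathcal I\big[iLU_1+\tfrac12\Delta_xU\big].\tag{10}$$
The second amplitude vanishes at $x=q$ by (5), so it has order $1$. The third has order $0$. Lemma 2 gives
$$\|\mathcal P\,\mathcal I[U](t)\|\le C\big(\varepsilon^{3/2}+\varepsilon\cdot\varepsilon^{1/2}+\varepsilon^2\big)\le C\varepsilon^{3/2}.\tag{11}$$

**Step 2: the initial error.** At $t=0$ we have
$$v=x-s,\qquad \operatorname{Im}\Phi=\tfrac12|v|^2,\qquad \operatorname{Re}\Phi=S_0(x)+O(|v|^3).$$
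Both $\chi(v)z(k,y)$ and $z(\nabla S_0(x),y)$ are bounded and equal $z(\nabla S_0(s),y)+O(|v|)$, uniformly in $y$. The Gaussian $g_\varepsilon(v)=(2\pi\varepsilon)^{-d/2}e^{-|v|^2/2\varepsilon}$ has integral $1$. Hence
$$|\mathcal I[U_0](0,x)-\Psi(0,x)|\le C\int_{\mathbb R^d} g_\varepsilon(v)\Big(|a_n(x-v)-a_n(x)|+|a_n(x-v)|\Big(|v|+\frac{|v|^3}{\varepsilon}\Big)\Big)dv.$$
We have $\|a_n(\cdot-v)-a_n\|\le|v|\,\|\nabla a_n\|$ and $\int g_\varepsilon|v|^j\,dv=C_j\varepsilon^{j/2}$. By Minkowski's inequality, the right side has $L^2$ norm $O(\varepsilon^{1/2})$. Lemma 2 gives $\|\varepsilon\mathcal I[U_1]\|\le C\varepsilon$, so
$$\|\mathcal I[U](0)-\Psi(0)\|\le C\varepsilon^{1/2}.\tag{12}$$

**Step 3: conclusion.** The operator $-\frac{\varepsilon^2}2\Delta+V(x/\varepsilon)+V_e$ is self-adjoint on $H^2(\mathbb R^d)$, so its propagator is unitary. Duhamel's formula, (11) and (12) give
$$\|\mathcal I[U](t)-\Psi(t)\|\le\|\mathcal I[U](0)-\Psi(0)\|+\frac1\varepsilon\int_0^t\|\mathcal P\,\mathcal I[U](\tau)\|\,d\tau\le C\varepsilon^{1/2}.$$

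It remains to replace $U$ by $A$. For any corrector $A_1$ allowed in the theorem,
$$A-U=\varepsilon(\chi A_1-U_1)+(1-\chi)A .$$
The amplitude $\chi A_1-U_1$ has order $0$, so the first term contributes $O(\varepsilon)$ by Lemma 2. By (4), (6) and Minkowski's inequality, the second contributes at most
$$C\varepsilon^{-d/2}\,\|\gamma\|_{L^1(K)}\,\big\|e^{C|v|-c|v|^2/\varepsilon}\big\|_{L^2(|v|\ge\eta/2)},$$
which is exponentially small in $1/\varepsilon$. This proves Theorem 1. $\blacksquare$

## 5. Coulomb singularities

This section is not needed for the theorem of [LP]. For a single wave packet, a similar relaxation is noted in a remark in [CS].

**Theorem 3.** *Theorem 1 remains true for real $V\in L^r(\mathbb T^d)$, where $2\le r<\infty$ and $r>d/2$. In particular, for $d=3$ the potential may have Coulomb singularities $|y-y_0|^{-1}$.*

*Proof.* For such $r$, a real uniformly locally $L^r$ potential is $\Delta$-bounded with relative bound zero [RS, Theorem XIII.96]. So the Hamiltonian is still self-adjoint on $H^2$. The embedding $W^{2,r}(\mathbb T^d)\subset C(\mathbb T^d)$ is compact. Hence multiplication by $V$ is compact from $W^{2,r}$ to $L^r$, and (B) holds with this $r$.

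Every amplitude estimated in Section 4 then obeys the same bounds as before, with one exception. The term $B=\nabla_y\cdot\nabla_xU_1$ in the last amplitude of (10) may be unbounded in $y$. It is still smooth in $x$ and supported in the tube, with values in $L^2(\mathbb T^d)$. Thus
$$\nu(y)=\gamma(s)^{-1}\|B(t,s,\cdot,y)\|_{H^{2d+1}(\mathbb R^d)}$$
is bounded in $L^2(\mathbb T^d)$, uniformly in $t$ and $s$.

By Sobolev embedding in $x$, (7) holds for this $B$, with $m=0$ and an extra factor $\nu(y)$. Summing over lattice cells, whose side is $2\pi\varepsilon\le2\pi h$, gives
$$h^{-d}\int_{\mathbb R^d}\nu(x/\varepsilon)^2e^{-c|x-q|^2/h^2}\,dx\le C\|\nu\|^2_{L^2(\mathbb T^d)}.$$
So (8) still holds. The rest of the proof of Lemma 2 uses no other information about $B$, and gives $\|\mathcal I[B]\|\le C$. Hence (11) holds, and Steps 2 and 3 are unchanged. $\blacksquare$
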